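\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\svar}{\operatorname{svar}}

\begin{document}

\title[Hellinger integrals and $g$-measures]{Hellinger integrals and uniqueness of $g$-measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Johansson, \"Oberg and Pollicott:
if $g\geq 0$ is a $g$-function on a countable alphabet and the
s-variations of $\sqrt g$ are square summable, then distinct ergodic
$g$-measures are locally incomparable. The proof uses only the
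Cauchy--Schwarz inequality and the mean ergodic theorem. It also gives a
length $N$, depending only on $g$, such that no cylinder of length $N$
has positive measure for two different ergodic $g$-measures.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Fix a finite or countably infinite alphabet $S$, and let $T$ be the left
shift on $X=S^{\ZZ_+}$. We write $\sigma x$ for the sequence obtained by
putting the symbol $\sigma$ in front of $x$, and $[w]$ for the cylinder
of sequences that begin with the word $w$. A \emph{$g$-function} is a
Borel function $g\geq 0$ on $X$ with $\sum_{\sigma\in S}g(\sigma x)=1$
for every $x$. A \emph{$g$-measure}, in the terminology of Keane
\cite{keane}, is a $T$-invariant Borel probability measure $\mu$ under
which $g$ is the conditional probability of the first symbol given the
others. In other words,
\begin{equation}\label{gmeasure}
  \mu(\sigma B)=\int_B g(\sigma x)\,d\mu(x)
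  \qquad\text{for all $\sigma\in S$ and Borel sets $B$.}
\end{equation}
For finite $S$ and continuous $g>0$, the $g$-measure is unique when the
variations of $\log g$ are summable \cite{doeblin,walters}, but not in
general \cite{bramson}. Johansson and \"Oberg \cite{jo} proved that square
summability suffices, and Berger, Hoffman and Sidoravicius \cite{bhs}
showed that the exponent $2$ cannot be raised. Johansson, \"Oberg and
Pollicott \cite[Theorem 4.1]{jop} then treated countable alphabets and
allowed $g$ to vanish. Uniqueness can fail in that generality, and their
conclusion is that distinct ergodic $g$-measures are locally incomparable.

The earlier proofs known to us follow one of two routes. The first
establishes absolute continuity through the likelihood ratio martingale,
either by a Doob decomposition and uniform integrability \cite{jo,jo2}
or by the predictable criterion of Kabanov, Liptser and Shiryaev
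\cite{jop,ggt1,ggt2}. The second, carried out for finite $S$ and $g>0$,
combines Hellinger estimates with a block coupling and renewal theory
\cite{jop2,hulse,bcjo}. Both routes also yield results, such as mixing
properties, that we do not pursue.

Here we prove the theorem of \cite{jop} in full, with no martingales,
couplings or non-stationary chains. We follow a single sequence of
numbers, the Hellinger integrals $H_n$ of the cylinder probabilities of
two measures. Ergodicity forces $H_n\to0$ if the measures differ
(Lemma~\ref{ergodic}), while \eqref{gmeasure} bounds $H_n$ from below by
a convergent product (Lemma~\ref{step}). The plan is that of Kakutani
\cite{kakutani} for product measures. The product bound is closest to
\cite[Lemma 2.4]{jop2} and \cite[Section 2.2]{bcjo}, where it is proved
for chains started from two fixed pasts and serves as input to the
coupling. Our contribution is to apply it to the stationary measures
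themselves, which makes the remaining machinery unnecessary.

\section{A Hellinger criterion for ergodic measures}\noindent
For probability measures $\mu$ and $\nu$ on $X$ and $n\geq0$, put
$$
  H_n=H_n(\mu,\nu):=\sum_{w\in S^n}\sqrt{\mu[w]\,\nu[w]}.
$$
The following lemma is a form of the classical fact that distinct ergodic
measures are mutually singular. We derive it directly from von Neumann's
mean ergodic theorem \cite[Section 1.6]{waltersbook}: if $\mu$ is ergodic
and $f\in L^2(\mu)$, then
$\frac1n\sum_{j=0}^{n-1}f\circ T^j\to\int f\,d\mu$ in $L^2(\mu)$.

\begin{lem}\label{ergodic}
If $\mu$ and $\nu$ are distinct ergodic $T$-invariant probability
measures, then $H_n\to0$.
\end{lem}

\begin{proof}
Choose a word $u$, of length $k$ say, with $\mu[u]\neq\nu[u]$. The average
$f_n=\frac1n\sum_{j=0}^{n-1}\one_{[u]}\circ T^j$ takes a constant value
$f_n(w)$ on each cylinder $[w]$ with $w\in S^{n+k}$. Multiply
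$$
  |\mu[u]-\nu[u]|\leq|f_n(w)-\mu[u]|+|f_n(w)-\nu[u]|
$$
by $\sqrt{\mu[w]\nu[w]}$ and sum over these $w$. Since
$\sum_w\mu[w]=\sum_w\nu[w]=1$, the Cauchy--Schwarz inequality gives
$$
  |\mu[u]-\nu[u]|\,H_{n+k}\leq
  \|f_n-\mu[u]\|_{L^2(\mu)}+\|f_n-\nu[u]\|_{L^2(\nu)}.
$$
The right side tends to $0$ by the mean ergodic theorem.
\end{proof}

\section{Variations of the $g$-function and Hellinger integrals}\noindent
The variations used in \cite{jop} are
\begin{align*}
  \var_n f(x)&=\sup\{|f(x)-f(y)| : y_i=x_i\text{ for }0\leq i\leq n\},\\
  (\svar_n f)^2&=\sup_x\sum_{\sigma\in S}\bigl(\var_{n+1}f(\sigma x)\bigr)^2.
\end{align*}
We work instead with the numbers
$$
  h_n:=\sup\Bigl\{1-\sum_{\sigma\in S}\sqrt{g(\sigma x)g(\sigma y)}
  \;:\; x_i=y_i\text{ for }0\leq i<n\Bigr\},
$$
which satisfy $1\geq h_0\geq h_1\geq\dots\geq0$. Expanding the square
shows that
$$
  1-\sum_{\sigma}\sqrt{g(\sigma x)g(\sigma y)}
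  =\frac12\sum_{\sigma}\Bigl(\sqrt{g(\sigma x)}-\sqrt{g(\sigma y)}\Bigr)^2,
$$
and therefore
\begin{equation}\label{compare}
  h_{n+1}\leq\tfrac12(\svar_n\sqrt g)^2.
\end{equation}

As in the proof of \cite[Lemma 3.1]{jop}, we use that the conditional law
of a new symbol, given a finite word, is an average of values of $g$.

\begin{lem}\label{step}
Any two $g$-measures $\mu$ and $\nu$ satisfy $H_{n+1}\geq(1-h_n)H_n$ for
all $n\geq0$.
\end{lem}

\begin{proof}
Take $w\in S^n$ with $\mu[w]\nu[w]>0$, and let $E$ denote integration
over $(x,y)\in[w]\times[w]$ against
$\mu(\,\cdot\mid[w])\otimes\nu(\,\cdot\mid[w])$. By \eqref{gmeasure} and
the Cauchy--Schwarz inequality,
\begin{align*}
  \sum_{\sigma}\sqrt{\frac{\mu[\sigma w]}{\mu[w]}\cdot
                     \frac{\nu[\sigma w]}{\nu[w]}}
  &=\sum_{\sigma}\sqrt{E\,g(\sigma x)\cdot E\,g(\sigma y)}\\
  &\geq E\sum_{\sigma}\sqrt{g(\sigma x)g(\sigma y)}\;\geq\;1-h_n.
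\end{align*}
Multiply by $\sqrt{\mu[w]\nu[w]}$ and sum over all such $w$. The other
words of length $n$ contribute nothing to $H_n$.
\end{proof}

\section{Incomparability and uniqueness of $g$-measures}\noindent
The measure $\nu$ is \emph{locally absolutely continuous} with respect to
$\mu$ if $\nu[w]>0$ implies $\mu[w]>0$ for every finite word $w$. Two
measures are \emph{locally incomparable} if neither is locally absolutely
continuous with respect to the other. The last assertion below is the
main theorem of \cite{jop}.

\begin{thm}\label{main}
Let $g\geq0$ be a $g$-function with $\sum_n h_n<\infty$, and choose $N$
with $h_N<1$. Then two ergodic $g$-measures that both give positive
measure to some cylinder of length $N$ are equal.

In particular, if $\sum_{n=1}^\infty(\svar_n\sqrt g)^2<\infty$, then
distinct ergodic $g$-measures are locally incomparable.
\end{thm}

\begin{proof}
If ergodic $g$-measures $\mu$ and $\nu$ both give positive measure to a
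cylinder of length $N$, then $H_N>0$. The numbers $h_k$, $k\geq N$, are
summable and smaller than $1$, so Lemma~\ref{step} gives
$$
  H_n\geq H_N\prod_{k=N}^\infty(1-h_k)>0\qquad\text{for all }n\geq N.
$$
Hence $\mu=\nu$ by Lemma~\ref{ergodic}.

The hypothesis of the last assertion implies $\sum_n h_n<\infty$, by
\eqref{compare}. As $S^N$ is countable, $\nu[w]>0$ for some $w\in S^N$.
If $\nu$ is locally absolutely continuous with respect to $\mu$, then
$\mu[w]>0$ too, and so $\mu=\nu$.
\end{proof}

\begin{remark}
In \cite{jop} the measures are extended to $S^\ZZ$ and compared on the
coordinates $-n,\dots,-1$. The statement is the same, because extension
is a bijection of invariant measures that preserves ergodicity, and the
probability of a word does not depend on its position.
\end{remark}

\begin{remark}
The weaker hypothesis $\sum_n h_n<\infty$ is not new. It is implicit in
the proof in \cite{jop}, and the theorem is quoted in that form in
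\cite{ggt2}. The conclusion about cylinders of a fixed length is one we
have not seen stated before.
\end{remark}

The uniqueness statement of \cite{jop} follows in the usual way.

\begin{cor}\label{unique}
Under the hypotheses of Theorem~\ref{main}, the ergodic $g$-measures have
pairwise disjoint supports, and there are at most $|S^N|$ of them. If
moreover $g>0$, then no two distinct $g$-measures exist.
\end{cor}

\begin{proof}
The cylinders of length $N$ partition $X$ into open sets, and by the
theorem each of them meets the support of at most one ergodic
$g$-measure. This proves the first statement.

If $g>0$, then \eqref{gmeasure} and induction show that every $g$-measure
is positive on every cylinder. So there is at most one ergodic
$g$-measure. Now let $\mu$ be any $g$-measure. By the ergodic
decomposition theorem \cite[Chapter 10]{kallenberg}, its conditional
measures given the $\sigma$-algebra $\{A:T^{-1}A=A\}$ are almost surely
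invariant and ergodic. For each such $A$ we have
$\sigma(A\cap[w])=A\cap[\sigma w]$, and hence
$$
  \mu(A\cap[\sigma w])=\int_{A\cap[w]}g(\sigma x)\,d\mu(x).
$$
Thus almost every conditional measure satisfies \eqref{gmeasure} for all
of the countably many pairs $(\sigma,[w])$, and is a $g$-measure. It
follows that $\mu$ is the unique ergodic $g$-measure.
\end{proof}

We end with an example in which the bound of the corollary is attained.
Its two-symbol case appears in \cite[Section 4.4]{ggt2}.

\begin{ex}
For any countable $S$, let
$$
  g(\sigma x)=\sum_{k=0}^\infty2^{-k-1}\,\one\{x_k=\sigma\}.
$$
If $x$ and $y$ share their first $n$ symbols, then
$$
  \sum_\sigma\sqrt{g(\sigma x)g(\sigma y)}
  \geq\sum_\sigma\min\{g(\sigma x),g(\sigma y)\}\geq1-2^{-n}.
$$
So $h_n\leq2^{-n}$, and we may take $N=1$. The point mass at each
constant sequence is an ergodic $g$-measure, and Theorem~\ref{main} shows
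that there are no other ergodic $g$-measures.

When $|S|=2$, the s-variations of $\sqrt g$ decay exponentially and $g$
vanishes at just two points. Hence the condition $g>0$ in
Corollary~\ref{unique} cannot be relaxed to the zero set of $g$ having
empty interior, contrary to a comment following Theorem 4.1 in the arXiv
version of \cite{jop}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{bcjo} N. Berger, D. Conache, A. Johansson and A. \"Oberg,
\emph{Doeblin measures: uniqueness and mixing properties},
arXiv:2303.13891.

\bibitem{bhs} N. Berger, C. Hoffman and V. Sidoravicius,
\emph{Nonuniqueness for specifications in $\ell^{2+\epsilon}$},
arXiv:math/0312344.

\bibitem{bramson} M. Bramson and S. Kalikow,
\emph{Nonuniqueness in $g$-functions},
Israel J. Math. \textbf{84} (1993), 153--160.

\bibitem{doeblin} W. Doeblin and R. Fortet,
\emph{Sur des cha\^{\i}nes \`a liaisons compl\`etes},
Bull. Soc. Math. France \textbf{65} (1937), 132--148.

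\bibitem{ggt1} C. Gallesco, S. Gallo and D. Y. Takahashi,
\emph{Characterization of the stability of chains associated with
$g$-measures}, arXiv:1410.8241.

\bibitem{ggt2} C. Gallesco, S. Gallo and D. Y. Takahashi,
\emph{Uniqueness of stationary compatible probability measures for chains
of infinite order with forbidden transitions}, arXiv:2507.16981.

\bibitem{hulse} P. Hulse,
\emph{Some comments on `Unique Bernoulli $g$-measures'}, arXiv:1912.03244.

\bibitem{jo} A. Johansson and A. \"Oberg,
\emph{Square summability of variations of $g$-functions and uniqueness of
$g$-measures}, Math. Res. Lett. \textbf{10} (2003), 587--601.

\bibitem{jo2} A. Johansson and A. \"Oberg,
\emph{Square summability of variations and convergence of the transfer
operator}, arXiv:math/0612131.

\bibitem{jop} A. Johansson, A. \"Oberg and M. Pollicott,
\emph{Countable state shifts and uniqueness of $g$-measures},
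Amer. J. Math. \textbf{129} (2007), 1501--1511. Statements are numbered
as in arXiv:math/0509109.

\bibitem{jop2} A. Johansson, A. \"Oberg and M. Pollicott,
\emph{Unique Bernoulli $g$-measures},
J. Eur. Math. Soc. \textbf{14} (2012), 1599--1615; arXiv:1004.0650.

\bibitem{kakutani} S. Kakutani,
\emph{On equivalence of infinite product measures},
Ann. of Math. \textbf{49} (1948), 214--224.

\bibitem{kallenberg} O. Kallenberg,
\emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{keane} M. Keane,
\emph{Strongly mixing $g$-measures},
Invent. Math. \textbf{16} (1972), 309--324.

\bibitem{walters} P. Walters,
\emph{Ruelle's operator theorem and $g$-measures},
Trans. Amer. Math. Soc. \textbf{214} (1975), 375--387.

\bibitem{waltersbook} P. Walters,
\emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
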